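\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Guarding 2-Reflex Orthogonal Polyhedra by Pairing Bricks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An orthogonal polyhedron is \emph{2-reflex} if its reflex edges use at most two of the three coordinate directions. Viglietta proved that such a polyhedron, with genus $g$ and $m$ edges of which $r>0$ are reflex, can be guarded by
$$\min\left\{\left\lfloor\frac{r-g}{2}\right\rfloor+1,\ \left\lfloor\frac{m-4}{8}\right\rfloor+g\right\}$$
open reflex edges, and that these can be found in $O(n\log n)$ time.

We give a short, self-contained proof. The polyhedron is a union of boxes called bricks, and we group the bricks into pairs, with few left over, so that one reflex edge guards each pair. Both bounds then follow by counting. The count also improves the second bound to $\lfloor (m+6g-3)/9\rfloor$.
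\end{abstract}

\section{Introduction}\label{s:1}

\subsection*{Background}

The \emph{Art Gallery} problem asks how many guards are needed to see every point of a given region. Kahn, Klawe and Kleitman~\cite{kkk} showed that $\lfloor n/4\rfloor$ guards suffice for a simple orthogonal polygon with $n$ vertices. O'Rourke~\cite{orourke,art} and Gy\H{o}ri~\cite{gyori} reproved this by cutting the polygon into pieces that need one guard each. For a polygon with $r$ reflex vertices and $g$ holes, O'Rourke's method gives $\lfloor (r-g)/2\rfloor+1$ guards.

In three dimensions, guards on all the vertices may fail to see the whole of a polyhedron~\cite{art}, so it is natural to use edges as guards. For orthogonal polyhedra with $m$ edges, Urrutia~\cite{urrutia} proved that $\lfloor m/6\rfloor$ edge guards suffice, and conjectured that $m/12+O(1)$ do in genus~$0$. Benbernou et al.~\cite{cccg} lowered the coefficient $1/6$ to $11/72$. Their bound holds for \emph{open} guards, which may not use their endpoints.

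Viglietta~\cite{vig} conjectured that the planar bound $\lfloor (r-g)/2\rfloor+1$ carries over to orthogonal polyhedra, with reflex edges in place of reflex vertices and genus in place of holes. He confirmed this when the reflex edges have at most two directions.

\begin{theorem}[{\cite{vig}}]\label{t:vig}
Let $P$ be a 2-reflex orthogonal polyhedron with $n$ vertices, genus $g$, and $m$ edges of which $r>0$ are reflex. In $O(n\log n)$ time one can find at most
$$\min\left\{\left\lfloor\frac{r-g}{2}\right\rfloor+1,\ \left\lfloor\frac{m-4}{8}\right\rfloor+g\right\}$$
reflex edges that guard $P$, whether they are taken open or closed.
\end{theorem}

The first bound is tight for $g=0$~\cite{vig}. The only earlier proof we know is that of~\cite{vig}, which has a preliminary version in~\cite{thesis}. It treats monotone polyhedra, castles, double castles and stacks in turn. For castles and double castles it branches on which parts are prisms, and on the directions of their reflex edges. The general case is an induction that cuts the polyhedron, through intermediate shapes whose surfaces may touch themselves. The bound in $m$ needs a further induction, a table of the twenty ways in which two boxes can meet, and an extra parameter that counts the so-called collars.

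\subsection*{Our contributions}

We give a proof with none of these case distinctions, in which the polyhedron is never cut. It yields slightly more.

\begin{theorem}\label{t:main}
Under the hypotheses of Theorem~\ref{t:vig}, in $O(n\log n)$ time one can find at most
$$\min\left\{\left\lfloor\frac{r-g}{2}\right\rfloor+1,\ \left\lfloor\frac{m+6g-3}{9}\right\rfloor\right\}$$
reflex edges that guard $P$, whether they are taken open or closed.
\end{theorem}

This contains Theorem~\ref{t:vig}, because $m\geqslant 12$ and
$$\left(\frac{m-4}{8}+g\right)-\frac{m+6g-3}{9}=\frac{m-12+24g}{72}.$$
Section~\ref{s:2} describes the bricks of $P$. Sections~\ref{s:3} and~\ref{s:4} prove the two bounds, and Section~\ref{s:5} gives the running time. No Art Gallery theorem is used.

\subsection*{Proof outline}

We keep the starting point of~\cite{vig}. Bricks, the brick graph, primitive contacts and castles all come from that paper, as does the plan of ignoring non-primitive contacts and reducing by parity to two castles joined at their bases. The parity step goes back to O'Rourke's odd cuts~\cite{art}. In the form used here, it is the tree case of Scott's perfect forest theorem~\cite{scott}. The brick graph is the spatial version of the tree of rectangles of an orthogonal polygon, which Gy\H{o}ri and Mezei~\cite{gm} also use to count vertices.

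The new idea is to guard whole bricks, two at a time, while allowing the bricks of a pair to be far apart. A castle is a binary tree of bricks, and we show that it splits into such pairs once \emph{any} one leaf is removed. When two castles are joined, following one vertical edge reveals a leaf of each with a common guard. These two facts replace all the guarding strategies of~\cite{vig}. Neither depends on the directions of the reflex edges.

The result is a guarding set of size at most $(N+c)/2$, where $N$ is the number of bricks and $c$ is the number of components formed by the primitive contacts. We compare this with $r$ by counting contacts, and with $m$ by counting vertical edges.

\section{Definitions}\label{s:2}

A \emph{box} is an axis-parallel cuboid. An \emph{orthogonal polyhedron} is a finite union of boxes that forms a connected 3-manifold with boundary. An edge is \emph{reflex} if its interior dihedral angle is $3\pi/2$. Throughout, $P$ is an orthogonal polyhedron with $r>0$ reflex edges, none of them vertical. Every non-convex 2-reflex polyhedron has this form after a permutation of the axes.

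An edge $e$ \emph{guards} a set $S\subseteq P$ if every point of $S$ is joined by a segment within $P$ to a point of $e$ other than an endpoint. Thus our guards are open, which settles the closed case as well.

A horizontal plane that avoids the vertices meets $P$ in pairwise disjoint rectangles, since a reflex corner of the section would lie on a vertical reflex edge. So the horizontal planes through the vertices slice $P$ into boxes. Merge two of these whenever the top face of one equals the bottom face of the other. The resulting boxes are the \emph{bricks}. The \emph{footprint} $\overline B$ of a brick $B$ is its projection on the $xy$ plane.

If two bricks meet, then one stands on the other, and we call their intersection $R$ a \emph{contact}. No third brick meets $R$, because the sections just above and just below $R$ consist of disjoint rectangles. Hence contacts are pairwise disjoint, and near $R$ the polyhedron is the union of the two bricks. As $P$ is a manifold, $R$ is a rectangle of positive area. A side of $R$ is \emph{flush} if both bricks end there. Otherwise exactly one brick continues past that side, and the side is a reflex edge of $P$. The two footprints differ, so every contact has a reflex side.

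A contact is \emph{primitive} if it has exactly one reflex side. In that case, one footprint is obtained from the other by moving a single side inward, and we speak of the \emph{smaller} and the \emph{larger} brick. The contact is an entire face of the smaller brick, and its reflex edge projects onto the moved side.

The \emph{brick graph} $G$ has the bricks as nodes and the contacts as edges. It is connected, and it has at least two nodes because $r>0$. Let $N$ be the number of bricks, $K$ the number of contacts, and $q$ the number of non-primitive contacts. Let $c$ be the number of components left when the non-primitive contacts are deleted from $G$. Then
\begin{equation}\label{eq:graph}
K=N-1+g \qquad\text{and}\qquad q\geqslant c-1.
\end{equation}
Indeed, $P$ consists of $N$ balls glued along $K$ disjoint discs, so it is a handlebody of genus $K-N+1$. The inequality holds because $G$ is connected.

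\begin{lemma}\label{l:fork}
A horizontal face of a brick $B$ carries at most two primitive contacts. If it carries two, then both lead to smaller bricks, and each corner of $\overline B$ is a corner of the footprint of exactly one of them.
\end{lemma}
\begin{proof}
A primitive contact contains all four corners of the face if $B$ is the smaller brick, and two of them if $B$ is the larger. Distinct contacts are disjoint.
\end{proof}

The next lemma is our only tool for proving visibility. A \emph{column} is a sequence of bricks in which each stands on its predecessor, or each stands under its predecessor.

\begin{lemma}\label{l:see}
Let $B_0,\dots,B_k$ be a column whose footprints all contain $\overline{B_0}$. Let $e$ be an edge of $P$ lying in $B_k$. If a point of $e$ other than an endpoint projects into $\overline{B_0}$, then $e$ guards $B_0$.
\end{lemma}
\begin{proof}
The points of $B_0\cup\dots\cup B_k$ that project into $\overline{B_0}$ form a box. This box is convex, lies in $P$, and contains both $B_0$ and the given point of $e$.
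\end{proof}

In particular, taking $k=0$, a reflex side of a contact guards both of its bricks.

\section{Bounds in terms of $r$}\label{s:3}

We say that a set of bricks \emph{can be paired} if it can be partitioned into pairs so that, for each pair, some reflex edge guards both bricks. An \emph{odd tree} is a tree in $G$ whose edges are primitive contacts and whose degrees are all odd. The main step is to show that the bricks of an odd tree can be paired.

Fix an odd tree $F$. Until the end of Lemma~\ref{l:odd}, contacts and neighbors are those of $F$. By Lemma~\ref{l:fork} and parity, exactly one horizontal face of each brick $B$ carries a single contact. Call this face the \emph{base} of $B$, and let $e(B)$ be the reflex edge of that contact. The opposite face carries either no contact, in which case $B$ is a \emph{leaf}, or two, which lead to the \emph{children} of $B$. Note that
\begin{equation}\label{eq:base}
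\text{if $B$ is smaller than a neighbor, then their contact is the base of $B$,}
\end{equation}
because that contact fills a face of $B$.

Children are smaller than their parent, so they are attached to it by their bases. Passing repeatedly from a brick to a child therefore traces a column with strictly shrinking footprints. The \emph{castle} of $B$ consists of $B$ and all its descendants. For a corner $p$ of $\overline B$, the \emph{$p$-chain} of $B$ is the column that starts at $B$, always moves to the child whose footprint has $p$ as a corner, and stops at a leaf. It is well defined by Lemma~\ref{l:fork}.

\begin{lemma}\label{l:leaf}
If $B$ is smaller than the neighbor at its base, then $e(B)$ guards some leaf of the castle of $B$.
\end{lemma}
\begin{proof}
The edge $e(B)$ projects onto a side of $\overline B$. Let $p$ be an endpoint of that side, and let $L$ be the leaf that ends the $p$-chain of $B$. Since $\overline L\subseteq\overline B$ has $p$ as a corner, it contains a piece of that side of positive length. Apply Lemma~\ref{l:see} to the reversed chain.
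\end{proof}

\begin{lemma}\label{l:castle}
If any one leaf is removed from a castle, the remaining bricks can be paired.
\end{lemma}
\begin{proof}
We use induction on the size of the castle of $B$. If $B$ is a leaf, no brick remains. Otherwise, let $B'$ be the child whose castle contains the removed leaf, and let $B''$ be the other child. The edge $e(B'')$ guards $B$, and by Lemma~\ref{l:leaf} it also guards a leaf of the castle of $B''$. Pair $B$ with that leaf. What remains is the castles of $B'$ and $B''$, each without one leaf, and these can be paired by induction.
\end{proof}

\begin{lemma}\label{l:odd}
The bricks of an odd tree can be paired.
\end{lemma}
\begin{proof}
Let $A$ be a brick of $F$ whose footprint has the greatest area, and let $A'$ be the neighbor at its base. Then $A'$ is smaller than $A$, so by~(\ref{eq:base}) the two are joined base to base. Their castles lie on opposite sides of this contact. Together they contain every neighbor of each of their bricks, so they partition $F$. By Lemma~\ref{l:castle}, it suffices to find one reflex edge that guards a leaf of each castle.

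Let $p$ be a common corner of $\overline A$ and $\overline{A'}$. The $p$-chains of $A$ and $A'$ together form a column with a leaf at each end (Figure~\ref{f:odd}). Name these leaves $X$ and $Y$ so that the area of $\overline X$ is at most that of $\overline Y$. Walk along the column from $Y$, and let $C$ be the first brick after $Y$ whose footprint does not properly contain $\overline Y$. It exists because $X$ is such a brick. It lies in the same castle as $X$, because the footprints grow strictly while we are in the castle that contains $Y$.

Let $Z$ be the brick just before $C$, possibly $Y$ itself. As $\overline Z\supseteq\overline Y$, the brick $C$ cannot be larger than $Z$, so it is smaller. By~(\ref{eq:base}) and Lemma~\ref{l:leaf}, the reflex edge between them is $e(C)$, and it guards a leaf $L$ of the castle that contains $X$.

It remains to see that $e(C)$ guards $Y$. Taking $p$ as the origin, and reflecting or swapping the horizontal axes if necessary, we have
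$$\overline Y=[0,a]\times[0,b],\qquad \overline Z=[0,s]\times[0,t],\qquad \overline C=[0,s']\times[0,t],$$
with $s'<s$ and $b\leqslant t$. The edge $e(C)$ projects onto $\{s'\}\times[0,t]$. Since $\overline C$ does not properly contain $\overline Y$, we have $s'\leqslant a$. So the point of $e(C)$ that projects to $(s',b/2)$ is not an endpoint, and it projects into $\overline Y$. Apply Lemma~\ref{l:see} to the column from $Y$ to $Z$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\fill[black!12] (0,-1.2) rectangle (4.5,2);
\fill[black!25] (2.2,2) rectangle (3.5,4);
\draw[thick] (0,-1.2)--(4.5,-1.2)--(4.5,0)--(7,0)--(7,-1.2)--(10,-1.2)--(10,1)--(8,1)--(8,3)--(5.5,3)--(5.5,2)--(3.5,2)--(3.5,4)--(2.2,4)--(2.2,3)--(1,3)--(1,4)--(0,4)--cycle;
\draw[dashed] (0,0)--(4.5,0) (7,0)--(10,0) (0,1)--(8,1) (0,2)--(3.5,2) (5.5,2)--(8,2) (0,3)--(1,3) (2.2,3)--(3.5,3);
\node at (2.25,-0.6) {$Y$};
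\node at (5.75,0.5) {$A$};
\node at (6.2,1.5) {$Z=A'$};
\node at (1.2,2.5) {$C$};
\node at (0.5,3.5) {$X$};
\node at (2.85,3.5) {$L$};
\fill (3.5,2) circle (4pt);
\node[above right] at (3.5,2) {$e(C)$};
\filldraw[fill=white] (1,3) circle (4pt);
\filldraw[fill=white] (5.5,2) circle (4pt);
\filldraw[fill=white] (7,0) circle (4pt);
\end{tikzpicture}
\caption{Side view of an odd tree, with the corner $p$ on the left. The edge $e(C)$ guards $Y$ and $L$ through the shaded boxes. The white dots are the guards supplied by Lemma~\ref{l:castle}. In general, reflex edges run in both horizontal directions.}
\label{f:odd}
\end{figure}

\begin{theorem}\label{t:bricks}
$P$ is guarded by at most $(N+c)/2$ reflex edges.
\end{theorem}
\begin{proof}
Delete the non-primitive contacts from $G$, and take a spanning tree of each of the $c$ components. From each tree with an odd number of nodes, remove a node of degree at most one. Guard each removed brick by a reflex side of any of its contacts in $G$.

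Every remaining tree $T$ has an even number of nodes. Delete all the edges of $T$ that separate it into two parts of even size. For any node $B$, the components of $T-B$ have odd total size, so an odd number of them have odd size. These are exactly the components whose edge to $B$ survives. Thus $T$ falls apart into odd trees, and its bricks can be paired by Lemma~\ref{l:odd}.

We have used one guard for each pair and one for each of at most $c$ single bricks. This makes at most $(N+c)/2$ guards.
\end{proof}

\begin{theorem}\label{t:r}
The guarding set of Theorem~\ref{t:bricks} has at most $\lfloor (r-g)/2\rfloor+1$ edges.
\end{theorem}
\begin{proof}
Contacts are disjoint, each has a reflex side, and the non-primitive ones have at least two. By~(\ref{eq:graph}),
$$r\geqslant K+q\geqslant (N-1+g)+(c-1),$$
that is, $(N+c)/2\leqslant (r-g)/2+1$.
\end{proof}

\section{Bounds in terms of $m$}\label{s:4}

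We now compare the same guarding set with $m$.

\begin{lemma}\label{l:m}
$m\geqslant 3(2N+c+1-2g)$.
\end{lemma}
\begin{proof}
The vertical edges of $P$ are made up of the $4N$ vertical edges of the bricks. Two of the latter meet exactly when two bricks in contact have footprints with a common corner. As the footprints overlap, they occupy the same quadrant at that corner. So the two sides of the contact at that corner are flush, and the two edges fuse, with no vertex between them. In particular, distinct vertical edges of $P$ have no endpoint in common.

A primitive contact has three flush sides and causes two fusions. Any other contact has at most two flush sides and causes at most one. By~(\ref{eq:graph}), the number $v$ of vertical edges of $P$ therefore satisfies
$$v\geqslant 4N-2K+q\geqslant 2N+c+1-2g.$$
These edges have $2v$ distinct endpoints, and each vertex lies on at least three edges. Hence $2m\geqslant 6v$.
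\end{proof}

\begin{theorem}\label{t:m}
The guarding set of Theorem~\ref{t:bricks} has at most $\lfloor (m+6g-3)/9\rfloor$ edges.
\end{theorem}
\begin{proof}
Let $\gamma$ be its size. Since $c\leqslant N$, we have $2N+c\geqslant\frac32(N+c)\geqslant 3\gamma$. Lemma~\ref{l:m} gives $m\geqslant 9\gamma+3-6g$.
\end{proof}

\begin{remark}
Two refinements proved in~\cite{vig} follow from the same counts. If $b$ contacts are \emph{collars}, meaning that all four sides are reflex, then $r\geqslant K+q+2b$, and the bound of Theorem~\ref{t:r} drops by $b$. If all contacts are primitive, then $c=1$, and Lemma~\ref{l:m} gives $\gamma\leqslant (N+1)/2\leqslant m/12+g/2$. This last bound is conjectured in~\cite{vig} for all non-convex orthogonal polyhedra. We do not settle it, even in the 2-reflex case.
\end{remark}

\section{Running time}\label{s:5}

As in~\cite{vig}, the input lists the vertices and the oriented faces of $P$, and has size $\Theta(n)$. We have $N-1\leqslant K\leqslant r\leqslant m=O(n)$. By sorting, we list the edges with their incident faces in $O(n\log n)$ time, and we choose as vertical an axis parallel to no reflex edge. It remains to build $G$ and to carry out the proof of Theorem~\ref{t:bricks}.

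\subsection*{Finding bricks: $O(n\log n)$}

Sweep a horizontal plane upward. The vertical edges that it crosses are the corners of the rectangles of the current section, and their incident faces tell us which corners they are. Keep them in two balanced search trees, ordered lexicographically by $(x,y)$ and by $(y,x)$. The rectangles are disjoint, so two corners joined by a side are consecutive in one of these orders. A rectangle can thus be read off from any of its corners in $O(\log n)$ time. Each corner also stores a pointer to its current brick.

At each height where vertical edges start or end, update the trees. \emph{Mark} every corner that is inserted or deleted, or whose predecessor or successor changes in either order. A rectangle with no marked corner is the same above and below this height. List the old rectangles of the marked corners, using the pointers, and their new rectangles, using the trees. Discard duplicates, and then the rectangles that occur in both lists. What is left are exactly the bricks that end and the bricks that start at this height, and we update the pointers accordingly. Each insertion or deletion marks at most five corners, so the sweep takes $O(n\log n)$ time.

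\subsection*{Finding contacts: $O(n\log n)$}

The contacts at a given height are the intersecting pairs among the footprints of the bricks that end or start there. Among $k$ axis-parallel rectangles, all $s$ intersecting pairs can be reported in $O(k\log k+s)$ time~\cite{bw}. Summed over all heights, this is $O(N\log N+K)$. Comparing the two footprints of a contact gives its reflex sides.

\subsection*{Placing guards: $O(n)$}

A depth-first search finds the spanning trees in Theorem~\ref{t:bricks}, and a second one finds the subtree sizes that split them into odd trees. In each odd tree, Lemma~\ref{l:odd} takes one scan to find $A$ and a constant number of walks to find $Y$, $C$ and $L$.

To apply Lemma~\ref{l:castle}, take the path from the root of the castle to the removed leaf. For each child $B''$ that hangs off this path, output $e(B'')$, follow the chain of Lemma~\ref{l:leaf} from $B''$ to a leaf, and recurse with that chain as the path. These paths partition the castle, so the total time is linear.

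\medskip
Together with Theorems~\ref{t:r} and~\ref{t:m}, this proves Theorem~\ref{t:main}, and hence Theorem~\ref{t:vig}.

\end{document}
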